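\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{thm2}{Theorem}
\newtheorem{cor2}{Corollary}
\newtheorem{conj2}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk2}{Remark}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\Yb}{\overline{\mathcal{Y}}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}
\title[The Franchetta conjecture for arbitrary polarizations]{The generalized Franchetta conjecture\\ for arbitrary polarizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the cohomological generalized Franchetta conjecture for all polarized hyper-K\"ahler varieties of O'Grady-10 type and of $K3^{[n]}$-type with $n\le4$. For the same families, we deduce the conjecture modulo rational equivalence from the Hodge and Bloch--Beilinson conjectures. For K3 surfaces of any genus, we show unconditionally that generically defined zero-cycles of degree zero lie in every step of Shuji Saito's filtration. These results fall short of an unconditional proof of the conjecture in the Chow ring.
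\end{abstract}
\maketitle

\section*{Introduction}

\subsection*{The Franchetta property}
Let $f\colon\YY\to B$ be a smooth projective family over a smooth connected base, and let $z\in\CH^p(\YY)$ be homologically trivial on the fibers. The family has the \emph{Franchetta property in codimension $p$} if every such $z$ is rationally trivial on the fibers, or equivalently on the generic fiber. In that case $z$ vanishes over a dense Zariski open subset of $B$. The family has the \emph{cohomological Franchetta property in codimension $p$} if the Betti class of every such $z$ vanishes on $f^{-1}(U)$ for some dense open $U\subset B$.

\subsection*{Hyper-K\"ahler varieties}
O'Grady \cite{OG} asked whether universal K3 surfaces have the Franchetta property. His question was extended to higher dimension in \cite{BL,FLV}.

\begin{conj2}\label{conj}
The universal family $\XX\to\FF$ over the moduli stack of a locally complete family of polarized hyper-K\"ahler varieties has the Franchetta property in every codimension.
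\end{conj2}

For K3 surfaces, this is known in a number of genera $g\le22$; see \cite{PSY,Lu} and the references therein. In higher dimension, Fu, Laterveer and Vial proved it for Fano varieties of lines on cubic fourfolds \cite{FLV} and for Lehn--Lehn--Sorger--van Straten eightfolds \cite{FLV2}. These proofs rely on projective models or on rational connectedness, and so concern special polarizations. For arbitrary polarizations, Bergeron and Li \cite{BL} established the cohomological Franchetta property for K3 surfaces and for fourfolds of $K3^{[2]}$-type.

From now on, $\FF$ is connected, its members are K3 surfaces or are of $K3^{[n]}$-type or of O'Grady-10 type, and
\[
b:=\dim\FF=19,\ 20,\ 21\quad\text{respectively}.
\]
We write $\XX^m\to\FF$ for the $m$-th relative power.

\begin{thm2}\label{A}
For every $m\geq1$, the family $\XX^m\to\FF$ has the cohomological Franchetta property in all codimensions $p<b/2$.
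\end{thm2}

Our second result is conditional. Its hypotheses are spelled out in \S\ref{S:chow}.

\begin{thm2}\label{B}
Assume the Hodge conjecture and the Bloch--Beilinson conjecture for smooth projective complex varieties. Then, for every $m\ge1$, the family $\XX^m\to\FF$ has the Franchetta property in all codimensions $p<b/2$.
\end{thm2}

There is no restriction on $p$ when the fibers have dimension less than $b/2$. Hence:

\begin{cor2}
For every polarization, the following families have the cohomological Franchetta property in all codimensions:
\begin{enumerate}
\item[(i)] the universal variety of O'Grady-10 type;
\item[(ii)] the universal variety of $K3^{[n]}$-type, for $n\le4$;
\item[(iii)] the square of the universal variety of $K3^{[2]}$-type, and the first four powers of the universal K3 surface.
\end{enumerate}
Under the hypotheses of Theorem~\ref{B}, they have the Franchetta property. In particular, those hypotheses imply Conjecture~\ref{conj} in cases \textup{(i)} and \textup{(ii)}.
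\end{cor2}

\subsection*{K3 surfaces}
For surfaces, part of the argument survives in the Chow ring without any conjecture. We use the following version of Shuji Saito's filtration \cite{SS,J2}. Set $F^0\CH^p(X)=\CH^p(X)$. Let $F^{\nu+1}\CH^p(X)$ be spanned by the classes $\gamma_*z\in\CH^p(X)$, where $z\in F^\nu\CH^q(W)$ for some smooth projective $W$, and $\gamma$ is a correspondence from $W$ to $X$ acting as zero on $\HH^{2q-\nu}(W)$. Correspondences preserve this filtration, and the Bloch--Beilinson conjecture predicts that $F^\infty:=\bigcap_\nu F^\nu$ is zero.

\begin{thm2}\label{C}
Let $S$ be a polarized K3 surface of any genus, with Beauville--Voisin class $o_S$. If $z\in\CH^2(S)$ is the restriction of a cycle on the universal family, then
\[
z-\deg(z)\,o_S\in F^\infty\CH^2(S).
\]
\end{thm2}

\subsection*{Strategy of proof}
The class of a codimension-$p$ cycle has Leray components in the groups $\HH^s(B,R^{2p-s}f_*\Q)$, $0\le s\le2p$. The automorphic input, recalled in \S\ref{S:low}, disposes of those with $0<s<b/2$. On its own it therefore only reaches $p<b/4$. We dispose of the components with $s>p$ geometrically, by cutting the fibers down to dimension less than $p$. For Theorems~\ref{B} and~\ref{C}, we extend a projector from the generic fiber to a compactification of the total space. We then correct it by correspondences supported over a divisor of the base, until it kills the cohomology of low degree.

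\begin{rmk2}
Let us indicate what is borrowed. The deep ingredient is Theorem~\ref{special}, due to Bergeron--Li, who build on \cite{BMM,BLMM}. Using the weak Lefschetz theorem to bound the length of a Leray filtration on cycles is a standard device; see \cite{J1}. Correcting a correspondence along a divisor goes back to Bloch--Srinivas \cite{BS} and Voisin \cite{V}. That the Bloch--Beilinson conjecture should imply O'Grady's conjecture, once its cohomological form is known, is an expected consequence of \cite{BL}. The closest precedent for Theorems~\ref{B} and~\ref{C} is Lu's theorem \cite{Lu}, which makes this passage when the universal K3 surface is rationally connected.
\end{rmk2}

\subsection*{Conventions}
Varieties are complex unless stated otherwise. Chow groups and cohomology have rational coefficients.

\section{Cohomology of low degree on the moduli space}\label{S:low}

\subsection{Passing to a Shimura variety}\label{SS:cover}
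Let $V$ be the primitive second cohomology of a member of $\FF$. It is a rational quadratic space of signature $(2,b)$; let $\mathcal D$ be a component of its period domain. By a \emph{congruence group} we mean the image in $\mathrm{SO}(V)$ of a congruence subgroup of $\Spin(V)$. As $V$ has Witt index two, every arithmetic subgroup contains one, by the congruence subgroup property.

For the three deformation types considered, automorphisms act faithfully on $\HH^2$. The Torelli theorem and Verbitsky's description of the monodromy then give the following; see \cite{Ve,Ma,BL}. For a sufficiently small neat congruence group $\Gamma$, there is a connected finite \'etale cover $B\to\FF$ such that:
\begin{enumerate}
\item[(a)] $B$ is a Zariski open subset of $\Sh:=\Gamma\backslash\mathcal D$;
\item[(b)] each cohomology local system of the universal family over $B$ is the restriction of the local system on $\Sh$ attached to an algebraic representation of $\Spin(V)$;
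\item[(c)] the Hodge decomposition of a fiber is the eigenspace decomposition of an element of $\mathfrak{so}(V_\C)$, acting by $p-q$ on $\HH^{p,q}$.
\end{enumerate}

Let $f\colon\YY\to B$ be the pull-back of $\XX^m\to\FF$. By the K\"unneth formula, (b) and (c) hold for $f$. It suffices to prove the three theorems for $f$, since pull-back along a finite \'etale cover is injective on rational cohomology and does not change the fibers.

Write $R^i:=R^if_*\Q$. Since $\Gamma$ is Zariski dense, (b) and (c) show that \emph{the monodromy invariants in the cohomology of a fiber are Hodge classes}.

\subsection{Special cycles}
We use the following result. It is the automorphic input to \cite[Theorem~8.1.1]{BL}.

\begin{thm}[Bergeron--Li \cite{BL}]\label{special}
Let $\mathbb E$ be the local system on $\Sh$ attached to an algebraic representation, and let $s<b/2$. If $s$ is odd, then $\HH^s(\Sh,\mathbb E)=0$. If $s=2r$, then $\HH^s(\Sh,\mathbb E)$ is spanned by the classes
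\[
\lambda^{r-c}\cup\iota_*v,\qquad 0\le c\le r.
\]
Here $\lambda$ is the class of the Hodge line bundle, $\iota\colon Z\to\Sh$ is a special cycle of codimension $c$, and $v\in\HH^0(Z,\iota^*\mathbb E)$.
\end{thm}

For $U\subset B$ open, $\HH^s(U,R^i)$ carries a mixed Hodge structure of weights $\ge s+i$ \cite{MS}. The Leray spectral sequence of $\YY_U\to U$ degenerates \cite{D1}, and it is a spectral sequence of mixed Hodge structures \cite{MS}.

\begin{prop}\label{pure}
For every sufficiently small dense open $U\subset B$, we have
\[
W_{s+i}\HH^s(U,R^i)=0\qquad\text{for all $i$ and all $0<s<b/2$}.
\]
\end{prop}

\begin{proof}
Denote also by $R^i$ the extension of this polarizable variation of Hodge structure to $\Sh$. Finitely many of the classes in Theorem~\ref{special} span the groups $\HH^s(\Sh,R^i)$ with $0<s<b/2$. Each of these classes is supported on a proper closed subset or is a multiple of $\lambda$. Take $U$ disjoint from these closed subsets and such that the Hodge line bundle is trivial on $U$. The restriction $\HH^s(\Sh,R^i)\to\HH^s(U,R^i)$ is then zero.

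Let $\overline{\Sh}$ be a projective compactification. By the weight formalism of \cite{MS}, the lowest weight part $W_{s+i}\HH^s(U,R^i)$ is the image of the intersection cohomology $\mathrm{IH}^s(\overline{\Sh},R^i)$. Since $R^i$ is a local system on the smooth variety $\Sh$, this map factors through $\HH^s(\Sh,R^i)$. Its image is therefore zero.
\end{proof}

\subsection{Proof of Theorem~\ref{A}}
Let $z\in\CH^p(\YY)$ be homologically trivial on the fibers, with $p<b/2$. We may assume that $p$ is at most the relative dimension, since otherwise $z$ vanishes on the generic fiber. Take $U$ as in Proposition~\ref{pure}, and let $L^\bullet$ be the Leray filtration on $\HH^{2p}(\YY_U)$.

Suppose that $[z]\in L^s$ for some $0\le s\le2p$, and let $z_s\in\HH^s(U,R^{2p-s})$ be its image. We show that $z_s=0$ after shrinking $U$. As $L^{2p+1}=0$, the theorem follows by induction on $s$.

\smallskip\noindent$\bullet$ If $s=0$, this is the hypothesis on $z$.

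\smallskip\noindent$\bullet$ Suppose that $0<s\le p$. The cycle $z$ extends to a smooth compactification, so $z_s$ lies in $W_{2p}$. It vanishes by Proposition~\ref{pure}.

\smallskip\noindent$\bullet$ Suppose that $s>p$, so that $i:=2p-s<p$. After shrinking $U$, there is a relative linear section $g\colon\YY'\to U$ of $\YY_U$ which is smooth of relative dimension $i$. Its generic fiber has no nonzero cycles of codimension $p$. Thus $z|_{\YY'}=0$ after shrinking again, and $z_s$ maps to zero in $\HH^s(U,R^ig_*\Q)$. The restriction $R^i\to R^ig_*\Q$ is injective by the weak Lefschetz theorem, and split by Deligne's semisimplicity theorem \cite{D2}. Hence $z_s=0$.\qed

\section{The Franchetta property modulo rational equivalence}\label{S:chow}

\subsection{Extending projectors}\label{SS:ext}
Let $K=\C(B)$ and let $Y_K$ be the generic fiber of $f$. Fix a smooth projective compactification $\Yb$ of $\YY$ whose boundary is a divisor, and which maps to a compactification $\overline B$ of $B$. Denote by
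\[
r\colon\CH^*(\Yb)\twoheadrightarrow\CH^*(Y_K)
\]
the restriction. Restriction to any fiber of $f$ factors through $r$, by specialization.

Let $e$ be an idempotent self-correspondence of $Y_K$. Choose $U\subset B$ as in Proposition~\ref{pure}, with complement a divisor, so small that $e$ spreads out to a relative idempotent over $U$. Its closure in $\Yb\times_{\overline B}\Yb$ defines a self-correspondence $\bar e$ of $\Yb$ of degree zero. Let $j\colon D\to\Yb$ be the disjoint union of resolutions of the components of $\Yb\setminus\YY_U$. Then
\begin{equation}\label{rel}
r\circ\bar e_*=e_*\circ r\qquad\text{and}\qquad r\circ j_*=0.
\end{equation}

\begin{lem}\label{vertical}
Assume that the image of $e$ in $\bigoplus_kR^k$ is a local subsystem $\mathbb V\subset R^i$ without nonzero invariants. Then
\[
\bar e_*\HH^w(\Yb)\subset j_*\HH^{w-2}(D)\qquad\text{for all }w<i+b/2.
\]
\end{lem}

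\begin{proof}
The idempotent $e$ acts on $\HH^w(\YY_U)$ compatibly with the Leray filtration and the mixed Hodge structure. Its image is therefore $\HH^{w-i}(U,\mathbb V)$. The restriction of $\bar e_*\HH^w(\Yb)$ to $\YY_U$ lies in the weight-$w$ part of this image. That part is zero if $w\le i$, because $\mathbb V$ has no invariants. It is zero if $0<w-i<b/2$ by Proposition~\ref{pure}, because $\mathbb V$ is a direct summand of $R^i$. Finally, the kernel of $\HH^w(\Yb)\to\HH^w(\YY_U)$ is $j_*\HH^{w-2}(D)$, by \cite[Corollaire~8.2.8]{D2}.
\end{proof}

\subsection{Proof of Theorem~\ref{B}}
We take the Bloch--Beilinson conjecture in the equivalent form due to Murre. By \cite{J1}, it implies that every smooth projective complex variety has a Chow--K\"unneth decomposition, and that the following hold.
\begin{enumerate}
\item[(N)] The homologically trivial self-correspondences of degree zero of a smooth projective variety form a nilpotent ideal.
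\item[(V)] If a direct summand $N$ of the motive of such a variety has cohomology only in degree $i$, then $\CH^p(N)=0$ unless $p\le i\le2p$.
\end{enumerate}
Both statements also hold over $K$. Indeed $\overline K$ is abstractly isomorphic to $\C$, homological equivalence can be defined $\ell$-adically, and rational Chow groups inject under field extensions.

\medskip\noindent\emph{Step 1. Decomposing the generic fiber.}
Consider a monodromy-invariant Hodge class on the fibers of $f$ or of its relative square. By the Hodge conjecture it is algebraic on every fiber. Since relative Hilbert schemes have countably many components, it is represented by a cycle over a finite extension of $K$. Taking the normalized trace, we get a representative over $K$.

By \S\ref{SS:cover}, this applies to all invariant classes in the cohomology of a fiber. The Poincar\'e pairing is perfect on these, as the monodromy is semisimple. Representatives of dual bases thus split off a sum $T$ of Lefschetz motives from $\mathfrak h(Y_K)$, whose cohomology is the space of invariants.

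The K\"unneth projectors are invariant Hodge classes too. By (N), those of the complement of $T$ lift to orthogonal idempotents $e_i$ over $K$. We obtain
\[
\mathfrak h(Y_K)=T\oplus\bigoplus_iN^i,\qquad N^i=(Y_K,e_i),
\]
where each $e_i$ satisfies the hypothesis of Lemma~\ref{vertical}. The cycle class map is injective on $\CH^p(T)$. It remains to show that $\CH^p(N^i)=0$ for $p<b/2$. By (V), we may assume that $p\le i\le2p$.

\medskip\noindent\emph{Step 2. Correcting the projector.}
Put $e=e_i$. Let $\pi$ be the sum of the Chow--K\"unneth projectors of $\Yb$ of degree at most $2p$. Since $2p\le i+p<i+b/2$, Lemma~\ref{vertical} shows that $\bar e\circ\pi$ maps $\HH^*(\Yb)$ into $j_*\HH^{*-2}(D)$.

Polarizable Hodge structures are semisimple, so this map lifts to a morphism of Hodge structures $\HH^*(\Yb)\to\HH^{*-2}(D)(-1)$. By the Hodge conjecture, the lift is induced by a correspondence $\gamma$. Thus
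\[
\varepsilon:=\bar e\circ\pi-j\circ\gamma
\]
is homologically trivial, where $j$ stands for the graph of $j$.

\medskip\noindent\emph{Step 3. Conclusion.}
By (V), $\pi$ acts as the identity on $\CH^p(\Yb)$. On this group, \eqref{rel} gives $r\circ\varepsilon_*=e_*\circ r$. Since $e$ is idempotent,
\[
r\circ\varepsilon_*^{\,k}=e_*\circ r\qquad\text{for all }k\ge1.
\]
By (N), the left-hand side is zero for large $k$. As $r$ is surjective, $e_*\CH^p(Y_K)=0$.\qed

\section{K3 surfaces of arbitrary genus}

We now prove Theorem~\ref{C}; no conjecture is assumed. Here $f$ is the family of K3 surfaces of genus $g$, with polarization $h$, and $b=19$. On the generic fiber, set $o=h^2/(2g-2)$ and
\[
e:=\Delta-o\times Y_K-Y_K\times o-\tfrac1{2g-2}\,h\times h.
\]
This idempotent cuts out the primitive cohomology, which has no invariants. On each fiber $S$, the class $o$ specializes to $o_S$ \cite{BV}, and $e$ sends a zero-cycle $z$ to $z-\deg(z)o_S$. With the notation of \S\ref{SS:ext}, Lemma~\ref{vertical} gives
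\begin{equation}\label{K3}
\bar e_*\HH^w(\Yb)\subset j_*\HH^{w-2}(D)\qquad\text{for }w\le4.
\end{equation}
In these degrees, the Lefschetz theorem on $(1,1)$-classes can replace the Hodge conjecture.

\begin{lem}\label{eps}
There is a self-correspondence $\varepsilon$ of $\Yb$ of degree zero which acts as zero on $\HH^w(\Yb)$ for all $w\le3$, and which satisfies $r\circ\varepsilon_*=e_*\circ r$.
\end{lem}

\begin{proof}
For $w=2,3$, we construct a correspondence $\theta_w$ that factors through $j$, acts as the identity on $j_*\HH^{w-2}(D)$, and acts as zero in degrees other than $w$. By \eqref{rel} and \eqref{K3}, we may then take $\varepsilon=\bar e-(\theta_2+\theta_3)\circ\bar e$.

Choose a basis $[D_a]$ of $j_*\HH^0(D)$ among the components of $\Yb\setminus\YY_U$. Homological and numerical equivalence agree for divisors, so there are one-cycles $C_a$ with $C_a\cdot D_{a'}=\delta_{aa'}$. Put $\theta_2=\sum_aC_a\times D_a$.

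The group $\HH^1(\Yb)$ injects into $W_1\HH^1(\YY_U)=W_1\HH^1(U,\Q)$, which is zero by Proposition~\ref{pure}. Hence $\HH^3(\Yb)$ is primitive for any ample class $\ell$. Let $d=\dim\Yb$ and $A=j_*\HH^1(D)$. By the Hodge--Riemann relations, the form $(x,y)\mapsto\int\ell^{d-3}xy$ is nondegenerate on the Hodge substructure $A$. By the projection formula, the map
\[
u\colon\HH^3(\Yb)\to\HH^{2d-3}(D),\qquad x\mapsto j^*(\ell^{d-3}x),
\]
is then injective on $A$. Semisimplicity provides a morphism of Hodge structures, up to twist, $\psi\colon\HH^{2d-3}(D)\to\HH^1(D)$ such that $j_*\psi u$ is the identity on $A$. Since $\dim D=d-1$, the morphism $\psi$ is a Hodge class in $\HH^1(D)\otimes\HH^1(D)$, hence a divisor class on $D\times D$. Put $\theta_3=j\circ\psi\circ u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Extend the given cycle to $\bar z\in\CH^2(\Yb)$. By \eqref{K3}, the class of $\bar e_*\bar z$ lies in $j_*\HH^2(D)$. By semisimplicity it is the image of a Hodge class, hence of a divisor class $\delta$ on $D$. The cycle
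\[
z':=\bar e_*\bar z-j_*\delta
\]
is homologically trivial. Viewing it as a correspondence from a point, we get $z'\in F^1\CH^2(\Yb)$.

For $\nu\ge1$, the correspondence $\varepsilon$ of Lemma~\ref{eps} acts as zero on $\HH^{4-\nu}(\Yb)$, so it sends $F^\nu\CH^2(\Yb)$ into $F^{\nu+1}\CH^2(\Yb)$. Therefore
\[
\varepsilon_*^{\,k}z'\in F^{k+1}\CH^2(\Yb)\qquad\text{and}\qquad r(\varepsilon_*^{\,k}z')=e_*r(\bar z)
\]
for all $k$. Restriction to $S$ factors through $r$ and preserves the filtration. It follows that $z-\deg(z)o_S\in F^{k+1}\CH^2(S)$ for all $k$.
\end{proof}

\begin{thebibliography}{BLMM}
\bibitem[BV]{BV} A.~Beauville, C.~Voisin, \emph{On the Chow ring of a K3 surface}, J. Algebraic Geom. \textbf{13} (2004).
\bibitem[BL]{BL} N.~Bergeron, Z.~Li, \emph{Tautological classes on moduli spaces of hyper-K\"ahler manifolds}, Duke Math. J. \textbf{168} (2019); erratum, arXiv:2105.12783.
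\bibitem[BLMM]{BLMM} N.~Bergeron, Z.~Li, J.~Millson, C.~Moeglin, \emph{The Noether--Lefschetz conjecture and generalizations}, Invent. Math. \textbf{208} (2017).
\bibitem[BMM]{BMM} N.~Bergeron, J.~Millson, C.~Moeglin, \emph{Hodge type theorems for arithmetic manifolds associated to orthogonal groups}, Int. Math. Res. Not. (2017).
\bibitem[BS]{BS} S.~Bloch, V.~Srinivas, \emph{Remarks on correspondences and algebraic cycles}, Amer. J. Math. \textbf{105} (1983).
\bibitem[D1]{D1} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math. IH\'ES \textbf{35} (1968).
\bibitem[D2]{D2} P.~Deligne, \emph{Th\'eorie de Hodge II, III}, Publ. Math. IH\'ES \textbf{40} (1971), \textbf{44} (1974).
\bibitem[FLV1]{FLV} L.~Fu, R.~Laterveer, C.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties} (with an appendix joint with M.~Shen), arXiv:1708.02919.
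\bibitem[FLV2]{FLV2} L.~Fu, R.~Laterveer, C.~Vial, \emph{The generalized Franchetta conjecture for some hyper-K\"ahler varieties, II}, arXiv:2002.05490.
\bibitem[J1]{J1} U.~Jannsen, \emph{Motivic sheaves and filtrations on Chow groups}, in: Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 1 (1994).
\bibitem[J2]{J2} U.~Jannsen, \emph{Equivalence relations on algebraic cycles}, in: The arithmetic and geometry of algebraic cycles, Kluwer (2000).
\bibitem[Lu]{Lu} Y.~Lu, \emph{Rationally connectedness and O'Grady's generalized Franchetta conjecture for K3 surfaces}, arXiv:2609.36909.
\bibitem[Ma]{Ma} E.~Markman, \emph{A survey of Torelli and monodromy results for holomorphic-symplectic varieties}, in: Complex and differential geometry, Springer (2011).
\bibitem[OG]{OG} K.~O'Grady, \emph{Moduli of sheaves and the Chow group of K3 surfaces}, J. Math. Pures Appl. \textbf{100} (2013).
\bibitem[PSY]{PSY} N.~Pavic, J.~Shen, Q.~Yin, \emph{On O'Grady's generalized Franchetta conjecture}, Int. Math. Res. Not. (2017).
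\bibitem[MSa]{MS} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990).
\bibitem[SSa]{SS} S.~Saito, \emph{Motives and filtrations on Chow groups}, Invent. Math. \textbf{125} (1996).
\bibitem[Ve]{Ve} M.~Verbitsky, \emph{Mapping class group and a global Torelli theorem for hyperk\"ahler manifolds}, Duke Math. J. \textbf{162} (2013); erratum, \textbf{169} (2020).
\bibitem[Vo]{V} C.~Voisin, \emph{The generalized Hodge and Bloch conjectures are equivalent for general complete intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013).
\end{thebibliography}
\end{document}
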